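\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\goes}[1]{\xrightarrow{\ #1\ }}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Sub-logarithmic quasimodes]{Strong scarring of sub-logarithmic quasimodes
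of the quantum baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Balazs--Voros quantization of the $D$-adic baker's map in the
dimensions $N=D^k$. We construct quasimodes of width $\omega/(\log N)^2$, with
$\omega$ tending to infinity as slowly as we wish, which put half of their mass
on a fixed point and spread the other half uniformly. We also obtain polynomially
many orthogonal scarred quasimodes of width $\cO((\log N)^{-2})$. Hence the
equidistribution of all quasimodes of width $o(1/\log N)$, whose counterpart on
hyperbolic surfaces was conjectured by Brooks, fails for this model. The same is
true of Saraceno's quantization. The proof rests on a recurrence: Dirac combs are
rebuilt every $2k$ steps, for a number of cycles proportional to $k$.
\end{abstract}

\maketitle

\section{Introduction}

A wavepacket launched on an unstable periodic orbit stays near that orbit for a
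time which is logarithmic in Planck's constant, the Ehrenfest time. If the
classical dynamics is chaotic, the wavepacket then fills the phase space, and one
does not expect it to gather again at any comparable time. In spectral terms, the
orbit should be able to carry a positive part of the mass of a quasimode (a
\emph{strong scar}) only if the width of that quasimode is at least of the order
of the inverse Ehrenfest time.

Scars do occur at that width. Brooks \cite{Br15} constructed them on compact
hyperbolic surfaces, and Eswarathasan and Nonnenmacher \cite{EN17} on any
hyperbolic closed orbit of a surface. In both works the weight of the scar tends
to zero with the constant in front of the logarithmic width. For smaller widths,
Brooks proposed the following strengthening of the Quantum Unique Ergodicity (QUE)
conjecture of Rudnick and Sarnak \cite{RS94}.

\begin{conj}[\cite{Br15,Br16}]\label{c:brooks}
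On a compact hyperbolic surface, quasimodes of frequency $r\to\infty$ and of
frequency width $o(1/\log r)$ equidistribute in the unit cotangent bundle.
\end{conj}

The same question can be asked of any quantized hyperbolic system. For the quantum
cat map and the Walsh-quantized baker's map the answer is negative, because these
propagators can have a period of the order of the Ehrenfest time
\cite{FND03,AN07b}. The standard quantization of the baker's map, due to Balazs
and Voros \cite{BV89}, shows no such periodicity: its spectrum is numerically
simple \cite{Sh23}. To our knowledge the question has remained open for this
model. We answer it in the negative, by a full power of the logarithm.

Let us fix an integer $D\ge2$; the case $D=2$ is the one most often studied. The
baker's map acts on the torus $\T^2\simeq[0,1)^2$ by
$$
(q,p)\longmapsto\Big(Dq-\sigma,\ \frac{p+\sigma}{D}\Big),\qquad
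\sigma=\lfloor Dq\rfloor .
$$
It preserves the Lebesgue measure $\Leb$, is isomorphic to a Bernoulli shift, and
fixes the origin. We write $e(s)=e^{2\pi i s}$. For $N$ divisible by $D$, the
quantum map is the unitary operator on $\cH_N=\ell^2(\Z/N\Z)$ given by
\begin{equation}\label{e:BV}
B=B_N\defeq F_N^{-1}\operatorname{diag}(F_{N/D},\dots,F_{N/D}),\qquad
F_N(\xi,x)=N^{-1/2}e(-x\xi/N),
\end{equation}
where $0\le x,\xi<N$. Planck's constant is $1/N$. Throughout the article we take
$N=D^k$, so that the Ehrenfest time equals $k$.

The exponentials $e(q)$ and $e(p)$ are quantized by
$$
U\psi(x)=e(x/N)\psi(x),\qquad V\psi(x)=\psi(x+1),
$$
and we put $T_l=U^{l_1}V^{l_2}$ for $l\in\Z^2$. A sequence of unit vectors
$\psi_N\in\cH_N$ converges to the \emph{semiclassical measure} $\mu$ if
$$
\la T_l\psi_N,\psi_N\ra\longrightarrow\int_{\T^2}e(l_1q+l_2p)\,d\mu(q,p)
\qquad\text{for every }l\in\Z^2 .
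$$
This is equivalent to the usual definition through the Weyl quantization of smooth
observables.

\begin{defn}
A unit vector $\psi\in\cH_N$ is a \emph{quasimode of width $f$} if
$\|(B-e^{i\theta})\psi\|\le f$ for some $\theta\in\R$.
\end{defn}

The logarithmic scale is thus $f\asymp1/k$. We can now state the main theorem.

\begin{theo}\label{t:main}
Let $(\omega_k)$ be any positive sequence tending to infinity. For $N=D^k$ and $k$
large, $B_N$ admits a quasimode $\psi_N$ of width $\omega_k/k^2$, such that the
sequence $(\psi_N)$ converges to the semiclassical measure
$$
\tfrac12\,\delta_{(0,0)}+\tfrac12\,\Leb .
$$
\end{theo}

If we accept a smaller weight, the factor $\omega_k$ can be removed, and the
scarred quasimodes become numerous.

\begin{theo}\label{t:many}
Let $0<\alpha<1$ and $0<\eps<(1-\alpha)/2$. There is a constant
$C=C(D,\alpha,\eps)$ such that, for $N=D^k$ and $k$ large, $\cH_N$ contains an
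orthonormal family of at least $\frac\eps3N^\alpha$ quasimodes of width $C/k^2$
with the following property. Any semiclassical measure $\mu$ of a sequence picked
from these families satisfies
$$
\mu(\{(0,0)\})\ge\frac{1-\alpha}{2}-\eps .
$$
\end{theo}

Both theorems also hold for arbitrary quasiperiodic boundary conditions, including
Saraceno's antiperiodic ones \cite{Sa90}; see section~\ref{s:twisted}.

The dynamical fact behind these results concerns Dirac combs. For integers
$a,b\ge0$ with $a+b\le k$, let $\Gamma_{a,b}$ be the orthogonal projector onto
$$
\{\psi\in\cH_N:\ \psi\text{ is supported in }D^a\Z\text{ and is }
D^{k-b}\text{-periodic}\}.
$$
It has rank $D^{k-a-b}$, and it increases when $a$ or $b$ decreases. We write
$\|X\|_\HS=(\tr X^*X)^{1/2}$ for the unnormalized Hilbert--Schmidt norm.

\begin{prop}\label{p:revival}
There are $c_1>0$ and $k_0$, depending only on $D$, such that the following holds
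for $k\ge k_0$. Let $a,b,W$ be positive integers, put $t=k-a-b$, and assume that
$$
t\ge50\log_Dk,\qquad W\le t/8,\qquad W<\min(a,b).
$$
Then, for every integer $0\le\nu\le c_1W$,
$$
\big\|(1-\Gamma_{a-W,b-W})\,B^{2k\nu}\,\Gamma_{a,b}\big\|_\HS
\le D^{-W/8}\,\|\Gamma_{a,b}\|_\HS .
$$
\end{prop}

Taking $W\asymp k$, we thus follow a typical comb up to times of order
$(\log N)^2$.

\begin{rem}
Our theorems concern quasimodes of the baker's map. They decide neither
Conjecture~\ref{c:brooks} on surfaces, nor QUE for the exact eigenvectors of
$B_N$. They do limit the possible proofs of the latter. Composing $B_N$ with the
special unitary transformation of a complex plane which sends $B_N\psi_N$ to
$e^{i\theta}\psi_N$, one obtains a unitary operator violating QUE. It differs from
$B_N$ by an operator of rank at most two and of norm at most $\omega_k/k^2$.
\end{rem}

\subsection{Discussion of related results}

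On Anosov manifolds, the entropy bounds of Anantharaman and Nonnenmacher
\cite{An08,AN07a} apply to quasimodes of sub-logarithmic width. So does the full
support theorem of Dyatlov and Jin \cite{DJ18} on hyperbolic surfaces. These
results leave room for a partial scar. In the other direction, the constructions
of \cite{Br15,EN17}, and their extension by Eswarathasan and Silberman
\cite{ES18}, follow a wavepacket for a time comparable to the Ehrenfest time, and
they stop at the logarithmic width.

The closest precedent to Theorem~\ref{t:main} is the work of Faure, Nonnenmacher
and De Bi\`evre \cite{FND03}. They obtained the same limit measure for exact
eigenvectors of cat maps, and the picture of a state which is localized during one
half of a cycle and equidistributed during the other half is theirs. In their
setting a power of the propagator of order $\log N$ is scalar. This is also the
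case for the half-scarred eigenvectors of the Walsh model \cite{AN07b}. Kelmer
\cite{Ke11} found scarring with a simple spectrum, using invariant coisotropic
submanifolds of tori of higher dimension. Neither structure is used here. Our
recurrence is approximate, and it is proved only on a vanishing fraction of the
Hilbert space.

For the Balazs--Voros map, Egorov estimates and quantum ergodicity were proved by
De Bi\`evre and Degli Esposti \cite{DBDE98} and by Degli Esposti, Nonnenmacher and
Winn \cite{DNW06}. Shou \cite{Sh23} obtained Weyl laws and quantum ergodicity in
shrinking spectral windows. The propagation estimates in these works are limited
to the Ehrenfest time. In the physics literature, the dimensions $N=2^k$ have long
been known to be anomalous \cite{OT91}. Meenakshisundaram and Lakshminarayan
\cite{ML05} observed multifractal eigenvectors there, related to the Thue--Morse
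sequence, and Lakshminarayan \cite{La05} connected the quantum baker's map with
the perfect shuffle. The elementary identity of Lemma~\ref{l:comb} below is in the
spirit of this connection.

\subsection{Outline of the proof}

We start from a comb in a space of dimension $D^t$, and think of $t$ as much
smaller than $k$.

1) \textbf{Exact motion of the combs}: On vectors of period $N/D$, the operator
$B$ is an exact dilation, in spite of the discontinuities of the classical map. A
$D^t$-periodic vector is therefore carried, in $k-t$ steps, to a vector supported
on the points $q\in D^{-t}\Z$. It is equidistributed during most of this time.

2) \textbf{Focusing and spreading}: After $t$ further steps, all these points have
fallen on $q=0$. The state then remains near the fixed point for about $k-t$
steps, and leaves along the unstable manifold. This manifold consists of the
horizontal lines whose height $p$ is a $D$-adic rational. Since $N$ is a power of
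$D$, plane waves with such momenta have a short period, and we are back in the
situation of step 1). The cycle lasts $2k$ steps.

3) \textbf{Iteration}: Two kinds of errors arise in step 2). The first is
diffraction. It cannot be avoided, since the fixed point lies on the discontinuity
set, but its Hilbert--Schmidt norm is roughly $D^{t/3}$, to be compared with
$D^{t/2}$. The second is a leak towards larger spaces of combs, whose operator
norm decays exponentially with the increase of $t$. An iteration of the type used
for Lieb--Robinson bounds \cite{LR72} shows that $t$ grows by a bounded amount per
cycle.

4) \textbf{Time averaging}: We sum the evolved states against a sine window. This
is the optimal window of Vergini--Schneider \cite{VS05} and
Eswarathasan--Nonnenmacher \cite{EN17}, here stretched over many cycles. We
average over the quasi-energy, which spares us the computation of overlaps.

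\section{Semiclassical preliminaries}\label{s:prelim}

Unless stated otherwise, constants depend only on $D$. Intervals are intervals of
integers, and functions on $[0,N)$ are identified with multiplication operators.
We abbreviate $F=F_N$ and put
$$
A^\sharp\defeq F^{-1}AF .
$$
Thus $\one_I$ is a cutoff in position, $\one_I^\sharp$ is a cutoff in momentum,
and $V=U^\sharp$.

\subsection{Time reversal and remainders}

The Fourier matrices are symmetric and unitary. Hence the antiunitary map
$\Theta\psi=\overline{F\psi}$ is an involution, and
\begin{equation}\label{e:reversal}
\Theta B\Theta=B^{-1},\qquad \Theta A\Theta=(\bar A)^\sharp ,
\end{equation}
where $\bar A$ is the entrywise conjugate of the matrix $A$.

We write $X=\cO(\eps;\eta)$ if $X=X'+X''$ with $\|X'\|\le C\eps$ and
$\|X''\|_\HS\le C\eta$. For orthogonal projectors $P$ and $Q$, we say that
$$
P\goes{n}Q\ \text{ with error }(\eps;\eta)\qquad\text{if}\qquad
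(1-Q)B^nP=\cO(\eps;\eta).
$$
This holds with error $(0;\eta)$ as soon as $B^nPB^{-n}-Q=\cO(0;\eta)$. Arrows can
be composed, and their errors add up, because
$$
(1-Q')B^{n'+n}P=\big[(1-Q')B^{n'}Q\big]B^nP+(1-Q')B^{n'}\big[(1-Q)B^nP\big].
$$
We will only ever compose a bounded number of arrows.

The next estimate is standard for time-frequency limiting operators, see
\cite{LW80}. We put $\|f\|_{BV}=|f(0)|+\sum_{x=1}^{N-1}|f(x)-f(x-1)|$.

\begin{lem}\label{l:comm}
For all intervals $I,J\subset[0,N)$ one has
$\|\one_I\one_J^\sharp(1-\one_I)\|_\HS\le C\sqrt k$. Consequently
$\|[f,g^\sharp]\|_\HS\le C\sqrt k\,\|f\|_{BV}\|g\|_{BV}$ for all functions $f,g$.
\end{lem}

\begin{proof}
The kernel of $\one_J^\sharp$ is $K(x-y)$, where
$K(z)=N^{-1}\sum_{\xi\in J}e(z\xi/N)$. If $x$ and $y$ are at distance $d\ge1$ in
$\Z/N\Z$, then $|K(x-y)|\le1/(2d)$. At most $2d$ such pairs satisfy $x\in I$ and
$y\notin I$. Summing over $d$ gives the first bound, and hence the second one for
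indicators of intervals. A general $f$ is a linear combination of the
$\one_{[y,N)}$, with coefficients of total size $\|f\|_{BV}$.
\end{proof}

\subsection{Dirac combs}

The ranges of the $\Gamma_{a,b}$ are the finite-dimensional code spaces of
\cite{GKP01}. The baker's map moves them without any error.

\begin{lem}\label{l:comb}
If $b\ge1$, then $B\Gamma_{a,b}B^{-1}=\Gamma_{a+1,b-1}$.
\end{lem}

\begin{proof}
Let $\psi$ be $N/D$-periodic, and let $\psi'$ be its restriction to $[0,N/D)$.
Define $\varphi(x)=\sqrt D\,\psi(x/D)$ if $D$ divides $x$, and $\varphi(x)=0$
otherwise. Then
$$
F\varphi(\xi)=(F_{N/D}\psi')(\xi\bmod N/D)=FB\psi(\xi),
$$
so $B\psi=\varphi$. Both the spacing of the support and the period are multiplied
by $D$. The two projectors have the same rank, and the claim follows.
\end{proof}

\section{Egorov estimates in Hilbert--Schmidt norm}\label{s:egorov}

We now transport two families of projectors. The first one prescribes some of the
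digits of $x$ in base $D$. The second one requires the wavefunction to be
independent of some of these digits.

\subsection{Symbolic rectangles}

As in \cite{SV94}, we quantize a rectangle by the product of a position cutoff and
a momentum cutoff. For an interval $I\subset[0,N/D)$ and a digit
$\sigma\in\{0,\dots,D-1\}$, we define two intervals of $[0,N)$:
$$
I_\sigma=\sigma N/D+I,\qquad I^+=\{Dx+r:\ x\in I,\ 0\le r<D\}.
$$

\begin{lem}\label{l:rect}
For all intervals $I,J\subset[0,N/D)$ and every digit $\sigma$,
$$
B\,\one_{I_\sigma}\one_{J^+}^\sharp\,B^{-1}
=\one_{I^+}\one_{J_\sigma}^\sharp+\cO(0;\sqrt k).
$$
\end{lem}

\begin{proof}
Write $F'=F_{N/D}$. Let $\iota:\cH_{N/D}\to\cH_N$ be the isometry onto the vectors
supported in the block $S=\sigma N/D+[0,N/D)$. By \eqref{e:BV} we have
$B\iota=F^{-1}\iota F'$. We first show that
\begin{equation}\label{e:block}
\iota^*F^{-1}\one_{J^+}F=F'^{-1}\one_JF'\,\iota^*+\cO(0;\sqrt k).
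\end{equation}
Let $K(x-y)$ be the kernel of $\one_{J^+}^\sharp$. Since $J^+\cap D\Z=DJ$, the
kernel of $F'^{-1}\one_JF'$ is $\sum_{r=0}^{D-1}K(x-y+rN/D)$. Let us index the
rows in \eqref{e:block} by $x\in S$. The difference of the two main terms then has
entries $K(x-y)$ for $y\notin S$, and $-\sum_{r=1}^{D-1}K(x-y+rN/D)$ for $y\in S$.
In the latter sum the points $y-rN/D$ lie outside $S$. The squared
Hilbert--Schmidt norm of the difference is therefore at most
$D\|\one_S\one_{J^+}^\sharp(1-\one_S)\|_\HS^2$, and Lemma~\ref{l:comm} gives
\eqref{e:block}.

Since $\one_{I_\sigma}=\iota\one_I\iota^*$, we deduce that, up to
$\cO(0;\sqrt k)$,
$$
B\one_{I_\sigma}\one_{J^+}^\sharp B^{-1}
\equiv B\iota\,\one_IF'^{-1}\one_JF'\,\iota^*B^{-1}
=F^{-1}\,\iota F'\one_IF'^{-1}\,\one_J\iota^*F .
$$
The transpose of \eqref{e:block}, written for $I$ in place of $J$, reads
$F\one_{I^+}F^{-1}\iota\equiv\iota F'\one_IF'^{-1}$. Substituting it, we obtain
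$\one_{I^+}F^{-1}\iota\one_J\iota^*F=\one_{I^+}\one_{J_\sigma}^\sharp$.
\end{proof}

For a word $w=w_1\cdots w_s$ of length $s\le k$, let $[w]\subset[0,N)$ be the
interval of the integers whose $k$-digit expansion begins with $w$. The empty word
corresponds to $[0,N)$. Applying Lemma~\ref{l:rect} $i$ times, we get
\begin{equation}\label{e:words}
B^i\one_{[w]}B^{-i}
=\one_{[w_{i+1}\cdots w_s]}\,\one_{[w_i\cdots w_1]}^\sharp+\cO(0;k^{3/2}),
\qquad0\le i\le s .
\end{equation}

For integers $0\le m\le t\le k-1$, let $Z_{m,t}$ be the position cutoff to the set
$$
D^{k-m}\Z+[-D^{t-m},D^{t-m})\subset\Z/N\Z .
$$
This set is the disjoint union of the $2D^m$ intervals $[v\,c^{\,k-t}]$, where $v$
is any word of length $m$ and the digit $c\in\{0,D-1\}$ is repeated $k-t$ times.
In particular, $Z_{0,t}$ localizes to within $D^t$ sites of $x=0$.

\begin{cor}\label{c:Z}
With error $(0;k^{3/2}D^m)$, we have
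$$
Z_{m,t}\goes{m}Z_{0,t}\qquad\text{and}\qquad
Z_{0,t}\goes{k-t+m}Z_{m,t}^\sharp .
$$
\end{cor}

\begin{proof}
For the first arrow, sum \eqref{e:words} with $i=m$ over the words
$v\,c^{\,k-t}$. The momentum cutoffs add up to the identity. For the second, write
$Z_{0,t}$ as the sum of the $\one_{[c^{k-t}v]}$, and use \eqref{e:words} with
$i=k-t+m$.
\end{proof}

\subsection{Modulated step functions}

Let $j,m\ge0$ with $j+m\le k$. We denote by $E_{j,m}$ the orthogonal projector
onto the functions of $x$ which depend only on the first $j$ and the last $m$
digits of $x$. It is a real matrix. An orthonormal basis of its range is
$$
u_{w,\nu}(x)=D^{-(k-j)/2}\,\one_{[w]}(x)\,e(\nu x/D^m),\qquad
|w|=j,\quad0\le\nu<D^m .
$$
For $j=0$ we recover combs:
\begin{equation}\label{e:Ecomb}
E_{0,t}=\Gamma_{0,k-t},\qquad E_{0,t}^\sharp=\Gamma_{k-t,0}.
\end{equation}

\begin{lem}\label{l:E}
If $j\ge1$, then $BE_{j,m}B^{-1}=E_{j-1,m+1}+\cO(0;\sqrt k\,D^{j/2})$.
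\end{lem}

\begin{proof}
Write $w=\sigma w'$. Then $[w]=I_\sigma$ and $[w']=I^+$, for an interval
$I\subset[0,N/D)$ of length $|I|=D^{k-j}\ge D^m$. To $u=u_{w,\nu}$ we associate
$$
u^+(x)=(D|I|)^{-1/2}\,\one_{I^+}(x)\,e\big((\sigma D^m+\nu)x/D^{m+1}\big).
$$
This defines a bijection between the bases attached to $E_{j,m}$ and to
$E_{j-1,m+1}$. The Hilbert--Schmidt distance between $BE_{j,m}B^{-1}$ and
$E_{j-1,m+1}$ is at most $2\big(\sum_u\|Bu-u^+\|^2\big)^{1/2}$.

The vector $FBu$ is supported on the points $\xi=\sigma N/D+\xi'$ with
$0\le\xi'<N/D$. Put $y=\nu/D^m-D\xi'/N\in(-1,1)$. Since $D^m$ divides $N/D$, at
these points we have
$$
FBu(\xi)=\Big(\frac{D}{N|I|}\Big)^{1/2}\sum_{x\in I}e(xy),\qquad
Fu^+(\xi)=FBu(\xi)\cdot\frac1D\sum_{r=0}^{D-1}e(ry/D).
$$
Both vectors are normalized, so
\begin{align*}
\|Bu-u^+\|^2
&=2\sum_{\xi'}|FBu(\xi)|^2\Big(1-\frac1D\sum_{r=0}^{D-1}\cos(2\pi ry/D)\Big)\\
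&\le\frac{C}{|I|}\,\frac DN\sum_{\xi':\,y\neq0}\frac{y^2}{\sin^2\pi y}
\le\frac{C}{|I|}\,\frac DN\sum_{\xi'}\frac1{(1-|y|)^2}.
\end{align*}
Suppose that $\nu\ne0$, and let $d_\nu$ be the distance from $\nu/D^m$ to $\Z$.
The values of $y$ are spaced by $D/N$, and they satisfy $1-|y|\ge d_\nu\ge D/N$.
The right hand side is thus at most $C/(|I|d_\nu)$. Its sum over $\nu\neq0$ is at
most $CmD^m/|I|\le Ck$. For $\nu=0$ we use the trivial bound
$\|Bu-u^+\|^2\le4$. It remains to sum over the $D^j$ words $w$.
\end{proof}

\begin{cor}\label{c:E}
Let $t=j+m\le k$. With error $(0;\sqrt k\,D^{j/2})$, we have
$$
E_{j,m}\goes{j}\Gamma_{0,k-t}\qquad\text{and}\qquad
\Gamma_{k-t,0}\goes{j}E_{j,m}^\sharp .
$$
\end{cor}

\begin{proof}
When Lemma~\ref{l:E} is iterated, the errors form a geometric series. Hence
$B^jE_{j,m}B^{-j}=E_{0,t}+\cO(0;\sqrt kD^{j/2})$. Conjugating by $\Theta$ gives
$B^{-j}E_{j,m}^\sharp B^j=E_{0,t}^\sharp+\cO(0;\sqrt kD^{j/2})$. We conclude by
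\eqref{e:Ecomb}.
\end{proof}

\subsection{Comparison of the two families}

The Fourier transform nearly exchanges our two families. This statement involves
no dynamics, and it holds in operator norm.

\begin{lem}\label{l:sampling}
Let $j,m\ge0$, $j+m\le k$ and $m\le t\le k-1$. Then
\begin{align}
\|(1-E_{j,m})Z_{m,t}^\sharp\|&\le2\pi\,D^{-(j+m-t)}
&&\text{if }t\le j+m,\label{e:S1}\\
\|(1-Z_{m,t})E_{j,m}^\sharp\|&\le4\,D^{-(t-j-m)/2}
&&\text{if }t\ge j+m.\label{e:S2}
\end{align}
\end{lem}

\begin{proof}
The projector $E_{j,m}$ averages over classes, each of which is an arithmetic
progression with step $D^m$ and with $L=D^{k-j-m}$ terms. Let $G=V^{D^m}$. This is
the Fourier multiplier $e(\xi/D^{k-m})$.

Writing the variance on each class as a sum over pairs, we find for any $\psi$
$$
\|(1-E_{j,m})\psi\|^2\le\frac1{2L}\sum_{|s|<L}\|(G^s-1)\psi\|^2 .
$$
On the range of $Z_{m,t}^\sharp$ we have
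$\|(G^s-1)\psi\|\le2\pi|s|D^{t-k}\|\psi\|$. This gives \eqref{e:S1}.

By \eqref{e:reversal}, the norm in \eqref{e:S2} equals
$\|(1-Z_{m,t}^\sharp)E_{j,m}\|$. Take $\psi=E_{j,m}\psi$ and $0\le s\le L$. We
have $\psi(x+sD^m)=\psi(x)$, unless $x$ is among the last $s$ terms of its class.
In that case $x+sD^m$ is among the first $s$ terms of its own class. Since $\psi$
is constant on classes, it follows that $\|(G^s-1)\psi\|^2\le4(s/L)\|\psi\|^2$.

Let $A=S^{-1}\sum_{s=0}^{S-1}G^s$ with $S=D^{k-t}\le L$. The previous bound shows
that $\|(1-A)\psi\|\le2(S/L)^{1/2}\|\psi\|$. Outside the set defining $Z_{m,t}$,
the number $\xi/D^{k-m}$ is at distance at least $1/S$ from $\Z$, so the
multiplier of $A$ has modulus at most $1/2$ there. Hence
$\|(1-Z_{m,t}^\sharp)\psi\|\le2\|(1-A)\psi\|$, which proves \eqref{e:S2}.
\end{proof}

\section{Propagation of a comb through the hyperbolic fixed point}\label{s:cycle}

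\subsection{One cycle}

\begin{lem}\label{l:focus}
Let $t,\Delta\ge0$ be integers.

i) (Focusing) If $t+\Delta\le k-1$, then
$$
\Gamma_{k-t,0}\goes{t}Z_{0,t+\Delta}\quad\text{with error }
\big(D^{-\Delta/2};\,k^{3/2}D^{t/3}\big).
$$

ii) (Spreading) If $\Delta\le t\le k-1$ and $t+\Delta\le k$, then
$$
Z_{0,t}\goes{k+\Delta}\Gamma_{0,k-t-\Delta}\quad\text{with error }
\big(D^{-\Delta};\,k^{3/2}D^{(t+\Delta)/3}\big).
$$
\end{lem}

\begin{proof}
For \emph{i)}, take $m=\lfloor t/3\rfloor$ and $j=t-m$. Corollary~\ref{c:E}, the
bound \eqref{e:S2} and Corollary~\ref{c:Z} give successively
$$
\Gamma_{k-t,0}\goes{j}E_{j,m}^\sharp\goes{0}Z_{m,t+\Delta}\goes{m}Z_{0,t+\Delta}.
$$
For \emph{ii)}, take $m=\lfloor(t+\Delta)/3\rfloor\le t$ and $j=t+\Delta-m$.
Corollary~\ref{c:Z}, the bound \eqref{e:S1} and Corollary~\ref{c:E} give
$$
Z_{0,t}\goes{k-t+m}Z_{m,t}^\sharp\goes{0}E_{j,m}\goes{j}\Gamma_{0,k-t-\Delta}.
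$$
In both chains the error in operator norm comes from the middle arrow. The
Hilbert--Schmidt error is
$k^{3/2}D^m+\sqrt kD^{j/2}\le Ck^{3/2}D^{(j+m)/3}$.
\end{proof}

\begin{prop}\label{p:cycle}
Let $a,b\ge1$, $t=k-a-b\ge0$ and $0\le\Delta\le\min(a,b)$. Then
$$
(1-\Gamma_{a-\Delta,b-\Delta})B^{2k}\Gamma_{a,b}=X'+X'',
$$
where $\|X'\|\le C_0D^{-\Delta/2}$ and
$\|X''\|_\HS\le C_0k^{3/2}D^{(t+2\Delta)/3}$. The constant $C_0\ge1$ depends only
on $D$.
\end{prop}

\begin{proof}
We have $t+\Delta\le k-1$ and $t+2\Delta\le k$. We may therefore compose
$$
\Gamma_{a,b}\goes{b}\Gamma_{k-t,0}\goes{t}Z_{0,t+\Delta}
\goes{k+\Delta}\Gamma_{0,a+b-2\Delta}\goes{a-\Delta}\Gamma_{a-\Delta,b-\Delta}.
$$
The two outer arrows are exact, by Lemma~\ref{l:comb}. The two inner ones are
given by Lemma~\ref{l:focus}, with $t+\Delta$ in place of $t$ in part \emph{ii)}.
The total time is $b+t+k+a=2k$.
\end{proof}

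It is essential that this total time does not depend on $a$, $b$ or $\Delta$.

\subsection{Many cycles: proof of Proposition~\ref{p:revival}}

Put $P_w=\Gamma_{a-w,b-w}$ for $0\le w\le W$, and $P_{-1}=0$. These projectors
increase with $w$, and $\|P_0\|_\HS=D^{t/2}$. Define
\begin{equation}\label{e:Xn}
X_n=D^{-t/2}B^nP_0,\qquad\text{so that}\quad\|X_n\|_\HS=1,\quad\|X_n\|=D^{-t/2},
\end{equation}
and let $\eps_\nu(w)=\|(1-P_w)X_{2k\nu}\|_\HS$. We also set $\rho=D^{-1/4}$. The
assumptions $W\le t/8$ and $t\ge50\log_Dk$ imply that, for $k$ large,
\begin{equation}\label{e:small}
C_0k^{5/2}D^{(t+2W)/3}D^{-t/2}\le C_0k^{5/2}D^{-t/12}\le D^{-t/32}\le\rho^W .
\end{equation}

For $0\le w\le W$ we decompose
\begin{multline*}
(1-P_w)X_{2k(\nu+1)}
=\sum_{v=0}^w\big[(1-P_w)B^{2k}P_v\big](1-P_{v-1})X_{2k\nu}\\
+(1-P_w)B^{2k}(1-P_w)X_{2k\nu}.
\end{multline*}
To each bracket we apply Proposition~\ref{p:cycle}, with $(a-v,b-v)$ in place of
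$(a,b)$ and with $\Delta=w-v$. There are at most $k$ terms $X''$. Each has
Hilbert--Schmidt norm at most $C_0k^{3/2}D^{(t+2w)/3}$, and it multiplies an
operator of norm at most $D^{-t/2}$. By \eqref{e:small}, we obtain
\begin{equation}\label{e:recursion}
\eps_{\nu+1}(w)\le C_0\sum_{v=0}^w\rho^{2(w-v)}\eps_\nu(v-1)+\rho^W+\eps_\nu(w).
\end{equation}

Let $C_1=2+C_0/(\rho(1-\rho))$. We claim that $\eps_\nu(w)\le C_1^\nu\rho^w$ for
all $\nu\ge0$ and $-1\le w\le W$. This is clear for $w=-1$, and for $\nu=0$.
Assuming it for $\nu$, the right hand side of \eqref{e:recursion} is at most
$$
C_1^\nu\rho^w\Big(\frac{C_0}{\rho}\sum_{v=0}^w\rho^{w-v}+2\Big)
\le C_1^{\nu+1}\rho^w,
$$
and the claim follows by induction. With $c_1=\log D/(8\log C_1)$, we get
$\eps_\nu(W)\le D^{-W/8}$ for $\nu\le c_1W$. \hfill$\square$

\subsection{Microlocal description of the evolved states}

We say that the integers $(t,W)$ are \emph{admissible} if $k\ge k_0$ and
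$$
t\ge50\log_Dk,\qquad2/c_1\le W\le t/8,\qquad R\defeq k-t-5W\ge1 .
$$
We then put $\tau=2k\lfloor c_1W\rfloor$. An integer $n\in[0,\tau)$ is called a
\emph{comb time} if its residue modulo $2k$ lies in $[0,R)$, and a \emph{scar
time} if this residue lies in $[k,k+R)$. The next proposition contains all that
sections~\ref{s:quasimodes} and~\ref{s:many} need to know about the unitary
operator $B$.

\begin{prop}\label{p:itinerary}
Let $(t,W)$ be admissible. There are orthogonal projectors $P$ and $\Pi$, with $P$
of rank $D^t$, such that the operators $X_n=D^{-t/2}B^nP$ satisfy
\begin{align}
\|(1-\Pi)X_n\|_\HS&\le CD^{-W/8}&&\text{at comb times},\label{e:combtime}\\
\|(U-1)X_n\|_\HS+\|(V-1)X_n\|_\HS&\le CD^{-W/8}&&\text{at scar times}.
\label{e:scartime}
\end{align}
Moreover, for each $l\in\Z^2\setminus\{0\}$ there is a constant $C_l$ such that
\begin{equation}\label{e:flat}
\|\Pi T_l\Pi\|\le C_lD^{-W/2}.
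\end{equation}
\end{prop}

\begin{proof}
We apply Proposition~\ref{p:revival} with $a=2W$ and $b=k-t-2W=R+3W$, and we keep
the notations of its proof. Take $P=P_0$ and $\Pi=\Gamma_{W,W}$.

Let $\psi=\Pi\psi$ and $0<|l|<D^W$. If $l_1\neq0$, then $T_l\psi$ is an
eigenvector of $V^{N/D^W}$ with eigenvalue $e(l_1/D^W)\ne1$. If $l_2\ne0$, its
support avoids $D^W\Z$. In both cases $\Pi T_l\psi=0$, which proves
\eqref{e:flat}.

Write $n=2k\nu+r$ with $0\le r<2k$. By Proposition~\ref{p:revival},
\begin{equation}\label{e:restart}
X_n=B^rP_WX_{2k\nu}+\cO(0;D^{-W/8}).
\end{equation}
If $r<R$, Lemma~\ref{l:comb} gives $B^rP_WB^{-r}=\Gamma_{W+r,\,b-W-r}\le\Pi$, and
\eqref{e:combtime} follows.

Now suppose that $k\le r<k+R$. Lemmas~\ref{l:comb} and~\ref{l:focus} give
$$
P_W\goes{b-W}\Gamma_{k-t-2W,\,0}\goes{t+2W}Z_{0,t+3W}
\quad\text{with error }\big(D^{-W/2};\,k^{3/2}D^{(t+2W)/3}\big).
$$
This takes $k-W$ steps. Let $i=r-(k-W)$ and $s=k-t-3W=R+2W$, so that $i\ge W$ and
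$s-i\ge W$. By \eqref{e:words},
$$
B^iZ_{0,t+3W}B^{-i}
=\sum_{c\in\{0,D-1\}}\one_{[c^{s-i}]}\one_{[c^i]}^\sharp+\cO(0;k^{3/2}).
$$
By Lemma~\ref{l:comm}, the same formula holds with the two cutoffs in the opposite
order. The operators $(U-1)\one_{[c^{s-i}]}$ and $(V-1)\one_{[c^i]}^\sharp$ have
norms at most $2\pi D^{-W}$. Hence $(U-1)B^rP_W$ and $(V-1)B^rP_W$ are both
$\cO(D^{-W/2};k^{3/2}D^{(t+2W)/3})$. We insert this in \eqref{e:restart} and use
\eqref{e:Xn} and \eqref{e:small}. This gives \eqref{e:scartime}.
\end{proof}

\section{Norms and widths of the time averages}\label{s:quasimodes}

\subsection{Constructing the quasimodes}

Let $(t,W)$ be admissible. We use the window
$$
\chi(n)=\sqrt{2/\tau}\,\sin(\pi n/\tau)\quad\text{for }0\le n\le\tau,\qquad
\chi(n)=0\quad\text{otherwise}.
$$
Since $\tau/2k$ is an integer larger than $1$, elementary trigonometric sums give,
for every residue $r$,
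\begin{equation}\label{e:window}
\sum_{n\equiv r\ (\mathrm{mod}\ 2k)}\chi(n)^2=\frac1{2k},\qquad
\sum_n\big(\chi(n)-\chi(n-1)\big)^2=4\sin^2\frac\pi{2\tau}\le\frac{\pi^2}{\tau^2}.
\end{equation}

Fix an orthonormal basis of the range of $P$. For $\varphi$ in this basis and
$\theta\in\R/2\pi\Z$, we define
$$
\Psi=\Psi_{\varphi,\theta}\defeq\sum_n\chi(n)\,e^{-in\theta}B^n\varphi .
$$
Let $\E$ denote the uniform average over $(\varphi,\theta)$. For any finite family
of operators $A_n$, Parseval's identity in $\theta$ gives
\begin{equation}\label{e:parseval}
\E\Big\|\sum_ne^{-in\theta}A_nB^n\varphi\Big\|^2=\sum_n\|A_nX_n\|_\HS^2 .
\end{equation}
Applying $e^{-i\theta}B$ to $\Psi$ replaces $\chi(n)$ by $\chi(n-1)$. Therefore
\begin{equation}\label{e:width}
\E\|\Psi\|^2=1,\qquad\E\|(B-e^{i\theta})\Psi\|^2\le\pi^2/\tau^2 .
\end{equation}

We split $\Psi=\Psi^c+\Psi^s+\Psi^r$, according to whether $n$ is a comb time, a
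scar time, or neither. From \eqref{e:window}, \eqref{e:parseval} and
Proposition~\ref{p:itinerary} we get
\begin{gather}
\E\|\Psi^r\|^2=1-R/k,\label{e:rest}\\
\E\big(\|(1-\Pi)\Psi^c\|^2+\|(U-1)\Psi^s\|^2+\|(V-1)\Psi^s\|^2\big)\le CD^{-W/4}.
\label{e:pieces}
\end{gather}
The scar times are exactly the comb times shifted by $k$, and
$|\chi(n)-\chi(n-k)|\le\sqrt{2/\tau}\,\pi k/\tau$. Hence
\begin{equation}\label{e:shift}
\E\|e^{-ik\theta}B^k\Psi^c-\Psi^s\|^2\le2\pi^2k^2/\tau^2 .
\end{equation}

\subsection{The limit measure: proof of Theorem~\ref{t:main}}

Decreasing $\omega_k$ if necessary, we may assume that $\omega_k\le k$. Take
$$
W=\lceil k/\sqrt{\omega_k}\,\rceil,\qquad t=8W .
$$
Then $W\ge\sqrt k$ and $W=o(k)$. For $k$ large the pair $(t,W)$ is admissible, and
$\tau\ge c_1k^2/\sqrt{\omega_k}$. Besides, $R/k\to1$. We collect all the errors in
the quantity
\begin{multline*}
\mathcal D=\frac{k^4}{\omega_k^2}\|(B-e^{i\theta})\Psi\|^2+\|\Psi^r\|^2
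+\|e^{-ik\theta}B^k\Psi^c-\Psi^s\|^2\\
+\|(1-\Pi)\Psi^c\|^2+\|(U-1)\Psi^s\|^2+\|(V-1)\Psi^s\|^2 .
\end{multline*}
By \eqref{e:width}--\eqref{e:shift}, the positive number $\gamma_k=\E\mathcal D$
tends to $0$. Since $\E(2\gamma_k\|\Psi\|^2-\mathcal D)=\gamma_k>0$, we can choose
$(\varphi,\theta)$ such that $\mathcal D<2\gamma_k\|\Psi\|^2$. In particular
$\Psi\ne0$, and we set
$$
\psi_N=\frac{\Psi}{\|\Psi\|},\qquad\psi^c=\frac{\Pi\Psi^c}{\|\Psi\|},\qquad
\psi^s=\frac{\Psi^s}{\|\Psi\|}.
$$
For $k$ large, $\psi_N$ is a quasimode of width $\omega_k/k^2$. Furthermore
\begin{equation}\label{e:split}
\psi_N=\psi^c+\psi^s+o(1),\qquad\|\psi^c\|=\|\psi^s\|+o(1),
\end{equation}
and for each fixed $l\in\Z^2$,
\begin{equation}\label{e:fixed}
T_l\psi^s=\psi^s+o(1),\qquad T_l^*\psi^s=\psi^s+o(1).
\end{equation}

Let us check that the two components are asymptotically orthogonal. Put
$M_L(z)=L^{-1}\sum_{j=0}^{L-1}z^j$ and $\beta=1+\|\psi^s\|$. For a fixed $L$, the
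estimate \eqref{e:flat} shows that $\|M_L(U)\Pi\|^2\le1/L+o(1)$. Using
\eqref{e:fixed}, we find
$$
|\la\psi^c,\psi^s\ra|=|\la M_L(U)\psi^c,\psi^s\ra|+o(\beta)
\le\big(L^{-1/2}+o(1)\big)\beta^2 .
$$
As $L$ is arbitrary, $\la\psi^c,\psi^s\ra=o(\beta^2)$. Then \eqref{e:split} gives
$1=2\|\psi^s\|^2+o(\beta^2)$. It follows that $\beta$ is bounded, that
$\|\psi^s\|^2\to1/2$, and that $\la\psi^c,\psi^s\ra\to0$.

Finally, let $l\neq0$. In the expansion of $\la T_l\psi_N,\psi_N\ra$, the term
$\la T_l\psi^c,\psi^c\ra$ tends to $0$ by \eqref{e:flat}. By \eqref{e:fixed}, the
two cross terms tend to $0$ and $\la T_l\psi^s,\psi^s\ra\to1/2$. Thus
$\la T_l\psi_N,\psi_N\ra\to1/2$ for every $l\ne0$. These are the Fourier
coefficients of $\frac12\delta_{(0,0)}+\frac12\Leb$. \hfill$\square$

\section{Orthogonal families of scarred quasimodes}\label{s:many}

We turn to Theorem~\ref{t:many}. As in \cite{Br15,EN17}, we will project on short
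spectral intervals. Here the intervals are longer than the width of $\Psi$, so
that the projection costs little mass. Let
$$
s=\frac{1-\alpha}2-\eps>0,\qquad t=\lceil\alpha k\rceil,\qquad
W=\big\lfloor k\min(\alpha/8,\eps/10)\big\rfloor .
$$
For $k$ large, $(t,W)$ is admissible, $\tau\asymp k^2$, and
$R/2k\ge s+3\eps/4-o(1)$. In this section, constants may depend on $\alpha$ and
$\eps$.

We detect the mass at the origin with the contraction $\Lambda=M_k(U)M_k(V)$.

\begin{lem}\label{l:detect}
If $\|\Lambda\psi_N\|^2\ge s$ along a sequence of unit vectors converging to
$\mu$, then $\mu(\{(0,0)\})\ge s$.
\end{lem}

\begin{proof}
We have $|M_k(z)(z-1)|\le2/k$ on the unit circle, and
$\|[M_k(V),U]\|\le2\pi k/N$. Hence $\Lambda(U-1)$ and $\Lambda(V-1)$ tend to zero
in norm. For a fixed $L$ this gives $\Lambda=\Lambda M_L(U)M_L(V)+o(1)$, and so
$$
s\le\lim\|M_L(U)M_L(V)\psi_N\|^2=\int_{\T^2}|M_L(e(q))M_L(e(p))|^2\,d\mu .
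$$
As $L\to\infty$, the integral tends to $\mu(\{(0,0)\})$ by dominated convergence.
\end{proof}

Put $A=\Lambda^*\Lambda$, and consider the density matrix
$$
\varrho=\E\big(\Psi\Psi^*\big)=\sum_n\chi(n)^2X_nX_n^*,\qquad
0\le\varrho\le D^{-t},\quad\tr\varrho=1 .
$$
At scar times, \eqref{e:scartime} gives
$\|(1-\Lambda)X_n\|_\HS\le CkD^{-W/8}=o(1)$. By \eqref{e:window}, these times have
total weight $R/2k$. Therefore
\begin{equation}\label{e:mass}
\tr(\varrho A)\ge s+3\eps/4-o(1).
\end{equation}

We cut the unit circle into $J=\lfloor\eps^2\tau/64\rfloor$ half-open arcs of
equal length. Let $Q_1,\dots,Q_J$ be the corresponding spectral projectors of $B$,
and let $Q(\theta)$ be the one whose arc contains $e^{i\theta}$. If the partition
is rotated by a uniformly distributed angle, two points $z,z'$ of the circle are
separated with probability at most $J|z-z'|/4$. By the spectral theorem and
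\eqref{e:width}, we can thus fix the rotation in such a way that
\begin{equation}\label{e:arcs}
\E\|(1-Q(\theta))\Psi\|^2
\le\frac J4\,\E\big(\|\Psi\|\,\|(B-e^{i\theta})\Psi\|\big)
\le\frac J\tau\le\frac{\eps^2}{64}.
\end{equation}

Let $\tilde A=\sum_jQ_jAQ_j$. Both $A$ and $\tilde A$ are positive contractions,
so $\|A-\tilde A\|\le1$. Since $Q(\theta)(A-\tilde A)Q(\theta)=0$, we have
$$
|\la(A-\tilde A)\Psi,\Psi\ra|\le2\|\Psi\|\,\|(1-Q(\theta))\Psi\| .
$$
We average this inequality and use \eqref{e:mass} and \eqref{e:arcs}. For $k$
large we obtain $\tr(\varrho\tilde A)\ge s+\eps/3$.

The operator $\tilde A$ commutes with all the $Q_j$. We can therefore choose an
orthonormal basis of eigenvectors of $\tilde A$, each of which lies in the range
of some $Q_j$. Every such vector $\psi$ is a quasimode of width $\pi/J\le C/k^2$,
and its eigenvalue is $\la A\psi,\psi\ra=\|\Lambda\psi\|^2$. If $\mathcal N$ of
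these eigenvalues are at least $s$, then
$$
s+\eps/3\le\tr(\varrho\tilde A)\le s+\mathcal N D^{-t}.
$$
Hence $\mathcal N\ge\frac\eps3N^\alpha$. Together with Lemma~\ref{l:detect}, this
proves Theorem~\ref{t:many}. \hfill$\square$

\section{Other boundary conditions}\label{s:twisted}

For $\vartheta\in[0,1)^2$, one defines $B^\vartheta$ by \eqref{e:BV}, using the
twisted Fourier matrices
$$
F_N^\vartheta(\xi,x)=N^{-1/2}e\big(-(x+\vartheta_2)(\xi+\vartheta_1)/N\big).
$$
Saraceno's quantization is the case $\vartheta=(1/2,1/2)$. On $[0,N)$ we put
$f(x)=e(\vartheta_1x/N)$ and $g(x)=e(\vartheta_2x/N)$. The exponentials $e(q)$ and
$e(p)$ are now quantized by $e(\vartheta_2/N)U$ and $e(\vartheta_1/N)fV\bar f$.
After conjugation by $f$, they differ from $U$ and $V$ by factors tending to $1$.
We may therefore keep our observables and study the operator
$\tilde B=\bar fB^\vartheta f$.

\begin{prop}
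Proposition~\ref{p:itinerary} holds with $\tilde B$ in place of $B$. Consequently
Theorems~\ref{t:main} and~\ref{t:many} hold for $B^\vartheta$.
\end{prop}

\begin{proof}
Let $\equiv$ denote equality up to $\cO(0;\sqrt k)$. Put $f_D(x)=f(Dx\bmod N)$ and
$g_D(x)=g(Dx\bmod N)$. The functions $f,g,f_D,g_D$ have bounded $BV$ norms.
Expanding the twisted Fourier kernels, we find
$$
B^\vartheta=e\big((1-D)\vartheta_1\vartheta_2/N\big)\,
f\,g^\sharp\,\bar g_D^{\,\sharp}\,B\,\bar f_D .
$$

Apply Lemma~\ref{l:rect} with $J=[0,N/D)$, and sum over $\sigma$. This gives
$$
B\,h(x\bmod N/D)\,B^{-1}\equiv h(\lfloor x/D\rfloor)
$$
when $h$ is the indicator of an interval of $[0,N/D)$, and hence whenever $h$ has
bounded $BV$ norm. Taking $h(x)=f(Dx)$, we get $Bf_DB^{-1}\equiv f$, that is,
$fB\bar f_D\equiv B$. The same relation for $g$, conjugated by $\Theta$, reads
$\bar g_D^{\,\sharp}B\equiv B\bar g^\sharp$. By Lemma~\ref{l:comm} we may also
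commute $f$ with the Fourier multipliers. We conclude that
$B^\vartheta\equiv g^\sharp B\bar g^\sharp$, or equivalently
$$
\tilde B\equiv YBY^*,\qquad Y\defeq\bar fg^\sharp .
$$

We use the projectors $YPY^*$ and $Y\Pi Y^*$. For $0\le n<\tau$ we have
$$
\|D^{-t/2}\tilde B^nYPY^*-YX_nY^*\|_\HS\le C\tau\sqrt k\,D^{-t/2}\le CD^{-W/4},
$$
by \eqref{e:small}. Lemma~\ref{l:comm} also gives $[U,Y]\equiv0$ and
$[V,Y]\equiv0$. Since $\|X_n\|=D^{-t/2}$, the estimates \eqref{e:combtime} and
\eqref{e:scartime} carry over.

It remains to bound $\Pi Y^*T_lY\Pi=\Pi\bar g^\sharp U^{l_1}(fV^{l_2}\bar f)
g^\sharp\Pi$. We have $f(x)\bar f(x+l_2)=1+\cO(|l_2|/N)$, except at $|l_2|$ sites
at most. A vector in the range of $g^\sharp\Pi$ is $N/D^W$-periodic, so each site
carries at most a fraction $D^{-W}$ of its mass. Up to an operator of norm at most
$C_lD^{-W/2}$, we are thus left with $\Pi\bar g^\sharp T_lg^\sharp\Pi$. This
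operator vanishes for $0<|l|<D^W$. Indeed, for $l_1\ne0$ this follows from the
periodicity as before, and for $l_1=0$ the operator equals $\Pi V^{l_2}\Pi=0$.
This proves \eqref{e:flat}.
\end{proof}

\end{document}
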